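\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\half}{\tfrac12}
\newcommand{\oB}{\overline B}

\title{\bf THE BOREL CONJUGACY OF ENTIRE TRANSCENDENTAL FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All transcendental entire functions have infinite entropy. We show that the growth of the iterated maximum modulus $M^n(R,f)$, up to a shift of $n$, is a finer invariant of Borel conjugacy modulo countable sets. For functions with finitely many singular values, and for hyperbolic functions, this invariant is complete. Off a countable set, such a function is Borel conjugate to the one-sided shift on the sequences of positive integers with $\omega_{n+1}\le M(\omega_n,f)$. In particular, those of finite order are all conjugate to $e^z$ in this sense, while $e^{e^z}$ is not. We also classify these functions modulo sets that are null for all non-atomic invariant probability measures, and determine which one-sided Bernoulli shifts they realize.
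\end{abstract}

\section{Introduction}

If $f$ is a transcendental entire function, its topological entropy is infinite. This was proved by Wendt \cite{W} and independently by Benini, Forn{\ae}ss and Peters \cite{BFP}. So entropy does not distinguish between these functions, although it classifies many other systems. Mixing shifts of finite type \cite{H2} and mixing $C^\infty$ surface diffeomorphisms of positive entropy \cite{BCS} are determined by their entropy up to Borel conjugacy off periodic points. A rational map of degree $d$, with its measure of maximal entropy, is isomorphic to the uniform one-sided shift on $d$ symbols \cite{HH}.

Our main result, Theorem \ref{main}, identifies the invariant that takes over the role of entropy for entire functions. The closest earlier work is that of Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP}, who embed a Markov process of infinite entropy into certain entire functions. Here we need a symbolic description of all orbits, with countably many exceptions. We begin with the definitions.

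\begin{notation}
We write $B(a,r)$ for an open disc, and $\half D$ for the disc concentric with the disc $D$ and of half its radius. For a transcendental entire function $f$, let $J(f)$ be the Julia set, $S(f)$ the closure of the set of critical and finite asymptotic values, and $M(r,f)=\max_{|z|=r}|f(z)|$. The Eremenko--Lyubich class $\cB$ consists of those $f$ for which $S(f)$ is bounded. We put
\[
 \cC:=\{f\in\cB: S(f)\cap J(f)\text{ is countable}\}.
\]
This class contains all transcendental entire functions with finitely many singular values and all hyperbolic ones. We refer to \cite{B93} for basic facts on iteration and to \cite{K} for Borel sets. When the map $T$ is understood, we write $y_j:=T^j(y)$.
\end{notation}

\begin{definition}
Choose $R\ge2$ with $M(r,f)\ge r^2$ for $r\ge R$, and set
\[
 r_0(f):=R,\qquad r_{n+1}(f):=M(r_n(f),f),\qquad \ell_f(t):=\min\{n\in\N_0:t\le r_n(f)\}.
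\]
We write $f\preceq g$ if there is $k$ with $r_n(f)\le r_{n+k}(g)$ for all $n$. This does not depend on the choices of $R$. If $f\preceq g$ and $g\preceq f$, then $f$ and $g$ have the {\bf same growth}. Finally, $\sigma$ denotes the shift on
\[
 \Sigma_f:=\{\omega\in\N^{\N_0}:\omega_{n+1}\le M(\omega_n,f)\text{ for all }n\}.
\]
\end{definition}

\begin{definition}
A {\bf system} $(Y,T)$ is a standard Borel space with a countable-to-one Borel self-map. A set $A\subseteq Y$ is completely invariant if $T^{-1}(A)=A$. An {\bf embedding} of $(Y,T)$ into $(Y',T')$ is an injective Borel map $\psi$ with $\psi\circ T=T'\circ\psi$. It is {\bf complete} if its image is completely invariant, and a {\bf conjugacy} if it is bijective. A Borel set is {\bf null} if it has measure zero for every non-atomic invariant probability measure. Two systems are conjugate {\bf modulo countable (null) sets} if they are conjugate after a countable (null) set has been removed from each. Removed sets are always completely invariant.
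\end{definition}

As in Hochman's work on invertible systems \cite{H1}, conjugacies will come from the Schr\"oder--Bernstein argument. Since our maps are not invertible, the embeddings have to be complete.

\begin{lemma}\label{csb}
Suppose that each of two systems embeds completely into the other after the removal of a countable (null) set. Then they are conjugate modulo countable (null) sets.
\end{lemma}

\begin{proof}
Let $\psi$ and $\chi$ be the embeddings, from $Y$ to $Y'$ and back. Images and preimages of completely invariant Borel sets under $\psi$ and $\chi$ are completely invariant Borel sets. They are countable (null) if the original sets are, because an invariant measure can be restricted to a completely invariant set and then transported. After removing all iterated images and preimages of the two exceptional sets, we may assume that $\psi$ and $\chi$ are defined everywhere. The set $A=\bigcup_{n\ge0}(\chi\psi)^n(Y\setminus\chi(Y'))$ is completely invariant. The map which equals $\psi$ on $A$ and $\chi^{-1}$ elsewhere is a conjugacy.
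\end{proof}

The next notion is a one-sided generator whose number of symbols is controlled.

\begin{definition}
A {\bf coding} of $(Y,T)$ of {\bf size} $(N_n)$ consists of a Borel map $b$ from $Y$ to a countable set and a Borel map $\ell:Y\to\N_0$, the {\bf level}, such that
\begin{enumerate}
\item[(a)] the sequence $(b(y_j))_{j\ge0}$ determines $y$;
\item[(b)] $\ell(Ty)\le\ell(y)+1$ for all $y$;
\item[(c)] $b$ takes at most $N_n<\infty$ values on $\{\ell\le n\}$.
\end{enumerate}
\end{definition}

For example, $b(\omega)=\omega_0$ and $\ell(\omega)=\ell_f(\omega_0)$ give a coding of $\Sigma_f$ of size $(r_n(f))$. Section 2 shows that growth is an invariant. In Sections 3 and 4 we construct a coding of an arbitrary transcendental entire function. In Sections 5 and 6 we embed coded systems completely.

\section{Growth and Baire's theorem}

The aim of this section is Theorem \ref{inv}. Let $f$ be any transcendental entire function and $r_n=r_n(f)$. We use that $\log r_{n+1}/\log r_n\to\infty$, and that for every $k$ there is a point $z_*$ with
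\begin{equation}\label{fast}
 |f^n(z_*)|\ge r_{n+k}\quad\text{for all }n\in\N;
\end{equation}
see \cite[Section 2]{RS}. Zeros are counted with multiplicity.

\begin{lemma}\label{upper}
There is $C$ such that, for $\rho\ge C$, $n\in\N$ and $w\in\C$, the function $f^n-w$ has at most $C\log M^n(5\rho,f)$ zeros in $\oB(0,\rho)$.
\end{lemma}

\begin{proof}
Fix distinct periodic points $a_1,a_2$, and $c>0$ with $|f^n(a_1)-f^n(a_2)|\ge2c$ for all $n$. Let $\rho\ge|a_1|,|a_2|$. We may assume $|w|\le M^n(\rho,f)$. For some $i$ we have $|f^n(a_i)-w|\ge c$. By Jensen's formula on $B(a_i,4\rho)$, the number of zeros in $\oB(a_i,2\rho)$ is at most $\log_2(2M^n(5\rho,f)/c)$.
\end{proof}

\begin{lemma}\label{lower}
For every $\rho_0$ there is $\rho$ such that, for all large $n$, there is $w_n\in J(f)$ for which $f^n-w_n$ has at least $\log r_n$ zeros in $\{\rho_0<|z|\le\rho\}$.
\end{lemma}

\begin{proof}
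We may assume $C\le\rho_0$ and $5\rho_0\le r_k$. Take $z_*$ as in \eqref{fast}, with $k+1$ in place of $k$, and $\rho>\max\{\rho_0,2|z_*|\}$. The Julia set contains a non-degenerate continuum \cite{Ba}. Its equilibrium measure $\nu$ satisfies $\int\log|\zeta-w|\,d\nu(w)=\log^+|\zeta|+O(1)$ on $\C$.

Let $Z_n(w)$ be the number of zeros of $f^n-w$ in $\oB(0,\rho)$, and let $m(r,f^n)$ be the mean of $\log^+|f^n|$ over $|z|=r$. We integrate Jensen's formula with respect to $\nu$ and use $\log M(\rho/2,f^n)\le3m(\rho,f^n)$. This gives
\begin{align*}
 \log\frac\rho{\rho_0}\int Z_n\,d\nu&\ge m(\rho,f^n)-m(\rho_0,f^n)-O(1)\\
 &\ge\tfrac13\log r_{n+k+1}-\log r_{n+k}-O(1).
\end{align*}
Hence there are $w_n\in J(f)$ with $Z_n(w_n)/\log r_{n+k}\to\infty$. By Lemma \ref{upper}, at most $C\log r_{n+k}$ of the zeros lie in $\oB(0,\rho_0)$.
\end{proof}

\begin{theorem}\label{inv}
Let $f,g$ be transcendental entire functions. If $(J(f),f)$ embeds into $(\C,g)$ after the removal of a countable set, then $f\preceq g$.
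\end{theorem}

\begin{proof}
Let $\psi$ be the embedding and $J=J(f)$. Since $J$ is closed and perfect, Baire's theorem gives a large $\rho'$, an open set $U$ meeting $J$, and a set $E$ meagre in $J$ such that $\psi$ is defined and $|\psi|\le\rho'$ on $(U\cap J)\setminus E$. Choose $\rho_0$ greater than the modulus of the point with finite backward orbit, if there is one. By the blow-up property of $J$, some $f^q(U)$ contains the annulus of Lemma \ref{lower}.

Let $n$ be large. Then $f^{n+q}-w_n$ has at least $\log r_n(f)$ zeros in $U$. So every $w\ne w_n$ near $w_n$ has that many distinct preimages in $U$. Off a countable set, $f^{n+q}:J\to J$ is a local homeomorphism, so $f^{n+q}(E)$ is meagre. We can therefore choose $w$ in $J\setminus f^{n+q}(E)$. The map $\psi$ sends these preimages to distinct zeros of $g^{n+q}-\psi(w)$ in $\oB(0,\rho')$. Lemma \ref{upper} now gives $\log r_n(f)\le\log r_{n+k}(g)$, with $k$ independent of $n$. Increasing $k$ takes care of small $n$.
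\end{proof}

\section{Distortion and the separation of orbits}

We keep $f$ arbitrary. We shall show that two orbits with the same coarse itinerary up to time $t$ can be told apart at time $t$ with few binary digits. Orbits may pass arbitrarily close to critical points, so we use a distortion estimate that remains valid there.

\begin{notation}
Put $\lambda(z):=\ell_f(|z|)$, so that $\lambda(f(z))\le\lambda(z)+1$. A sequence $(a_n)$ is {\bf moderate} if $a_n\le\exp^c(r_{n+c})$ for some $c\in\N$ and all $n$, where $\exp^c$ is the $c$-th iterate of $\exp$. Sums, products, exponentials, shifts, partial sums and partial products of positive moderate sequences are moderate.
\end{notation}

\begin{lemma}\label{part}
There are a countable Borel partition $\cP$ of $\C$ and a moderate increasing sequence of integers $K_n\ge r_n$ with the following properties. The function $\lambda$ is constant on each piece, and at most $K_n$ pieces have $\lambda\le n$. If $a\ne b$ lie in one piece, $\lambda(a)=n$ and $|a'-a|\le|b-a|$, then $f(a)\ne f(b)$ and
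\begin{equation}\label{qs}
 \frac{|f(a')-f(a)|}{|f(b)-f(a)|}\le K_n\frac{|a'-a|}{|b-a|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=r_n$. On $B(0,2r)$ write $f'=Qe^u$, where $Q$ is the monic polynomial having the zeros of $f'$ in this disc. Its degree $p$ is moderate by Jensen's formula. Since $|Q|\ge1$ on $|z|=4r$, we have $\operatorname{Re}u\le\log M(4r,f')$. At a fixed point $z_0$ of the unit disc with $f'(z_0)\ne0$, we have $\operatorname{Re}u(z_0)\ge\log|f'(z_0)|-p\log(3r)$. Harnack's inequality and the gradient estimate for positive harmonic functions give $|u'|\le U_n$ on $B(0,3r/2)$, with $U_n\ge1$ moderate.

Cover $\oB(0,r)$ by a grid of half-open squares of diameter $1/(10U_n)$. For each zero $c$ of $Q$, divide the plane into $\{c\}$ and $100p$ equal half-open sectors with vertex $c$. The common refinement consists of a moderate number of convex sets. Their intersections with $\{\lambda=n\}$ are our pieces.

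Let $a\neq b$ lie in one piece and put $d=|b-a|$. On the segment $[a,b]$, the function $f'$ has no zero and its argument varies by at most $1/5$. As in the Noshiro--Warschawski criterion, it follows that $|f(b)-f(a)|\ge\half\int_{[a,b]}|f'|\,|dz|$. The points $\xi\in[a,b]$ at distance at least $d/(4p)$ from all zeros of $Q$ form a set of length at least $d/2$. For such $\xi$ and for $\zeta\in\oB(a,d)$, we have $|\zeta-c|\le(1+8p)|\xi-c|$ for each zero $c$, and $|u(\zeta)-u(\xi)|\le1/5$. Thus $|f'(\zeta)|\le2(1+8p)^p|f'(\xi)|$, and
\[
 |f(b)-f(a)|\ge\frac{d}{8(1+8p)^p}\max_{\oB(a,d)}|f'|.
\]
This proves \eqref{qs} whenever $K_n\ge8(1+8p)^p$.
\end{proof}

Fix a moderate increasing sequence of integers $w_n$ with $2^{w_n}\ge36\cdot2^{n+2}K_n^2$. We call $w(z):=w_{\lambda(z)}$ the {\bf weight} of $z$ and of its piece. The weight of a finite set of points, or of a word in $\cP$, is the sum of the individual weights.

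\begin{proposition}\label{hash}
There is a Borel map $\beta:\C\to\{0,1\}^\N$ with the following property. Let $s,t\in\N$ and $|z-z'|\ge2^{-s}$. Suppose that $z_j$ and $z'_j$ lie in the same piece for $0\le j<t$, and that $\sum_{j<t}w(z_j)\le s$. Then $\beta(z_t)$ and $\beta(z'_t)$ differ within the first $160s$ digits.
\end{proposition}

\begin{proof}
Say that a pair $(A,A')$ of sets has complexity at most $N$ if $A$ is covered by $N$ discs $\oB(a,\rho)$, $\rho\ge0$, each with $\oB(a,3\rho)\cap A'=\emptyset$. Suppose that $A$ and $A'$ lie in a piece with $\lambda=n$. We claim that $(f(A),f(A'))$ then has complexity at most $2^{w_n}N$.

Discs of radius zero cause no difficulty, since $f$ is injective on the piece. If $\rho>0$, split the part of $A$ in the disc into $36K_n^2$ sets of diameter at most $\rho/(2K_n)$. If $a,a'$ lie in one of these sets and $b\in A'$, then $|b-a|>2\rho$. So $|f(a')-f(a)|\le\frac14|f(b)-f(a)|$ by \eqref{qs}. One disc centred at $f(a)$ therefore suffices for the image of this set, which proves the claim.

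Now fix $s$. The sum of $2^{-w}$ over all pieces is at most $1/2$. Hence there are at most $2^s$ non-empty words in $\cP$ of weight at most $s$. Let $v$ be one of them, of length $t$, and let $[v]\subseteq\oB(0,2^s)$ be the set of points whose itinerary begins with $v$. Cover $\oB(0,2^s)$ by $2^{4s+8}$ squares of side $2^{-s-3}$. For such a square $\Delta$ with centre $a$, the pair $([v]\cap\Delta,\,[v]\setminus B(a,2^{-s-1}))$ has complexity at most $1$. Its image under $f^t$ has complexity at most $2^s$.

Over all $v$ and $\Delta$ we obtain at most $2^{6s+8}$ discs. Circumscribe an axis-parallel square about each of them. The lines through the sides of these squares cut the plane into at most $(4\cdot2^{6s+8}+1)^2\le2^{40s}$ cells, which are points, open segments and open rectangles, possibly unbounded. Let $\beta_s(z)\in\{0,1\}^{40s}$ name the cell containing $z$.

Under the hypotheses of the proposition, $z_t$ lies in one of the circumscribed squares and $z_t'$ lies outside it. So $\beta_s(z_t)\ne\beta_s(z'_t)$. Let $\beta$ be the concatenation $\beta_1\beta_2\beta_4\beta_8\dots$, and apply this with the power of two in $[s,2s)$.
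\end{proof}

\section{Markers and one-sided generators}

We now distribute the digits of $\beta$ along orbits. Writing information between markers is a standard device in generator theorems; compare \cite{H1,H2}. In our setting the symbol of a point may depend only on its forward orbit. We need two results from Borel combinatorics.
\begin{itemize}
\item A Borel graph of degree at most $q-1$ has a proper Borel colouring with $q$ colours \cite[Proposition 4.6]{KST}.
\item For a Borel automorphism without periodic points, there is a Borel function with values in $\{0,1\}$ such that the closure of the set of its two-sided itineraries contains no periodic sequence \cite[Theorem 1.1]{ST}.
\end{itemize}
The following is a version of the usual marker lemma.

\begin{lemma}\label{mark}
Let $(Y,T)$ have no periodic points, let $T$ be at most $K$-to-one on the Borel set $A$, and let $d\in\N$. There is a Borel set $H$ such that any two visits of an orbit to $H$ are more than $d$ steps apart, and every orbit segment $y_0,\dots,y_N$ in $A$ with $N=6d^2K^d$ meets $H$.
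\end{lemma}

\begin{proof}
Join $y$ to $y_j$ if $1\le j\le d$ and $y_0,\dots,y_j\in A$. This graph has degree at most $2dK^d$, so it has a proper Borel colouring by $1,\dots,q$, where $q=3dK^d$. Let $H$ consist of those $y$ for which $y_0,\dots,y_{2d}$ lie in $A$ and $y_d$ has the largest colour among them. The first property follows. For the second, start at $y_{qd}$ and move to a larger colour within $d$ steps as long as possible. After fewer than $q$ moves we stop at some $y_j$ with $d\le j\le N-d$. Then $y_{j-d}\in H$.
\end{proof}

Let $X_f$ be the plane without the grand orbits of the periodic points and of the Picard exceptional value, if any. Its complement is countable, and each of its points has infinitely many preimages. Write $P(z)$ for the piece of $\cP$ containing $z$.

\begin{lemma}\label{aper}
There is a Borel map $a:X_f\to\{0,1\}$ such that the sequence $\omega(z):=(P(z_j),a(z_j))_{j\ge0}$ is never eventually periodic.
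\end{lemma}

\begin{proof}
Let $E\subseteq X_f$ be the set of points with periodic $\cP$-itinerary. Then $f(E)\subseteq E$. Moreover, $f$ is injective on $E$, since the itinerary of $f(z)$ determines $P(z)$ for $z\in E$. By attaching an infinite backward orbit to every point of $E\setminus f(E)$, we extend $f|_E$ to a Borel automorphism without periodic points. Take $a$ on $E$ from the result of \cite{ST} stated above, and put $a=0$ elsewhere. A point with eventually periodic $\cP$-itinerary eventually enters $E$, and then its $a$-itinerary is not eventually periodic.
\end{proof}

\begin{theorem}\label{code}
For every transcendental entire function $f$, the system $(X_f,f)$ has a coding of moderate size.
\end{theorem}

\begin{proof}
{\it Markers.} Put $d_0=0$ and, for $m\ge1$,
\[
 L_m:=2mw_m+d_{m-1},\qquad d_m:=6\cdot2^mw_mL_m .
\]
These sequences are moderate. Consider the shift on the sequences in $\cP\times\{0,1\}$ which are not eventually periodic. Apply Lemma \ref{mark} to it with $d=d_m$ and $K=2K_m$, where $A$ consists of the sequences whose first piece has $\lambda\le m$. Pulling back by $\omega$, we obtain sets $H_m\subseteq X_f$ whose visits are more than $d_m$ steps apart. We also obtain a moderate increasing sequence $\tau_m\ge L_m+2m$, with $\tau_0=0$, such that for $m\ge1$
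\begin{equation}\label{hit}
 \lambda(z_j)\le m\text{ for all }j\le\tau_m\quad\Longrightarrow\quad z_t\in H_m\text{ for some }t\in[L_m+2m,\tau_m].
\end{equation}
Let $t_m(z)\in\N_0\cup\{\infty\}$ be the first time at which the orbit of $z$ is in $H_m$. Set
\[
 Z_m:=\{1\le t_m\le L_m\},\qquad \rho_m:=\max\{0,\,m-|t_m-L_m-m|\},\qquad\rho:=\sup_m\rho_m .
\]
Since $d_m\ge L_m+2m$, we have $|\rho_m\circ f-\rho_m|\le1$. So $\{\rho=\infty\}$ is completely invariant. Define the level by $\ell:=\lambda$ on this set and $\ell:=\max\{\lambda,\rho\}$ on its complement. Then $\ell\circ f\le\ell+1$.

{\it Symbols.} We say that $y$ {\it serves} $m$ if $y\in Z_m$ and $y\notin Z_k$ for all $k$ with $\lambda(y)<k<m$. A point $y$ serves at most $\lambda(y)+1$ values of $m$. Suppose that $y$ serves $m$. Let $t=t_m(y)$, and let $u$ be the weight of those points $y_1,\dots,y_{t-1}$ which serve $m$. The {\it $m$-block} of $y$ consists of the digits of $\beta(y_t)$ in positions $640u+1,\dots,640(u+w(y))$. The symbol $b(y)$ records
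\begin{enumerate}
\item[(i)] the pair $(P(y),a(y))$;
\item[(ii)] the first $160\tau_nw_n$ digits of $\beta(y)$, where $n=\ell(y)$;
\item[(iii)] the list of the blocks of $y$, in increasing order of $m$.
\end{enumerate}
The number of symbols on $\{\ell\le n\}$ is moderate. The quantities $t_m(y)$, $\rho(y)$ and $\ell(y)$, the values served by $y$, and the positions of its blocks all depend only on $\omega(y)$.

{\it Separation.} Assume that $z\ne z'$ have the same $b$-itinerary. Then $\omega(z)=\omega(z')$. Consider any $m>\lambda(z)$ with $|z-z'|\ge2^{-m}$. By (ii) and Proposition \ref{hash} with $s=\tau_mw_m$, there is no $t\in[1,\tau_m]$ such that
\begin{equation}\label{no}
 \ell(z_t)\ge m\quad\text{and}\quad\lambda(z_j)\le m\text{ for all }j<t.
\end{equation}
In particular, $\lambda(z_j)\le m$ for all $j\le\tau_m$. By \eqref{hit}, there is $t\in[1,\tau_m]$ with $t_m(z_t)=L_m+m$, that is, $\rho_m(z_t)=m$. If $\rho(z)$ were finite, this $t$ would satisfy \eqref{no}. Hence $\rho(z)=\infty$.

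We can therefore choose $m$ as above with $\rho_m(z)>0$. Then $t:=t_m(z)$ satisfies $L_m<t<L_m+2m$. The $L_m$ points $z_{t-L_m},\dots,z_{t-1}$ lie in $Z_m$. Let $U$ be the weight of those which serve $m$. Each of the others lies in some $Z_k$ with $k<m$ and has weight at most $w_k$. Since $L_m\ge d_k\ge L_k$, at most $3L_mL_k/d_k$ of any $L_m$ consecutive points of an orbit lie in $Z_k$. So the points which do not serve $m$ have weight at most
\[
 3L_m\sum_{k\ge1}\frac{w_kL_k}{d_k}=\frac{L_m}2 .
\]
It follows that $U\ge L_m/2$ and
\[
 \sum_{j<t}w(z_j)\le2mw_m+\frac{L_m}2+U\le4U.
\]
By Proposition \ref{hash} with $s=4U\ge m$, the sequences $\beta(z_t)$ and $\beta(z_t')$ differ within the first $640U$ digits. But these digits are exactly the $m$-blocks of the serving points, and by (iii) they agree for $z$ and $z'$. This is a contradiction.
\end{proof}

\section{Ladders of islands}

Bergweiler \cite{B00} and Wendt \cite{W} construct iterated function systems from finite graphs of islands. We need an infinite graph of this kind which keeps pace with the maximum modulus.

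\begin{notation}
Let $U,\Omega\subseteq\C$ be open, and let $g:U\to\C$ be holomorphic with $g:g^{-1}(\Omega)\to\Omega$ a covering map. If $g$ is entire, we take $\Omega=\C\setminus S(g)$. A {\bf branch} on a disc $V\subseteq\Omega$ is a holomorphic branch of $g^{-1}$ on $V$. The images of the branches partition $g^{-1}(V)$. We write $V\to D$ if some branch on $V$ has its image in $\half D$.
\end{notation}

\begin{definition}
A {\bf ladder} for $g$ consists of finite families $\cD_0,\cD_1,\dots$ of discs in $\Omega$, all pairwise disjoint, together with discs $V_1,V_2,\ldots\subseteq\Omega$ and numbers $n_1,n_2,\ldots\in\N_0$, such that for all $n$ and all $D\in\cD_n$
\begin{enumerate}
\item[(L1)] $D'\to D$ whenever $D'\in\cD_m$ and $m\le n+1$;
\item[(L2)] $V_i\to D$ whenever $n_i\le n$.
\end{enumerate}
\end{definition}

Replacing $\cD_n$ by $\cD_{n+k}$ gives another ladder.

Now let $g\in\cB$, $M(r)=M(r,g)$ and $r_n=r_n(g)$. By \cite[Section 2, Lemma 1]{EL}, there is $R_0>1$ such that the components of $\{|g|>R_0\}$ are simply connected and omit $0$, and on them
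\begin{equation}\label{el}
 \Bigl|\frac{zg'(z)}{g(z)}\Bigr|\ge\frac1{4\pi}\log\frac{|g(z)|}{R_0}.
\end{equation}
At a point of maximum modulus, $zg'/g$ is non-negative and does not exceed the right derivative of $\log M$ with respect to $\log r$. Integration of \eqref{el} therefore gives
\begin{equation}\label{reg}
 \log\frac{M(\kappa r)}{R_0}\ge\kappa^{1/(4\pi)}\log\frac{M(r)}{R_0}\qquad(\kappa\ge1,\ r\text{ large}).
\end{equation}
In particular, for large $r$ and $n$,
\begin{equation}\label{tower}
 M(r)\ge\exp(r^{1/13}),\qquad r_{n+2}\ge\exp r_n .
\end{equation}

\begin{proposition}\label{ladder}
Every $g\in\cB$ has a ladder with $|\cD_n|\ge r_n$ and $\bigcup_i\half V_i=\C\setminus S(g)$.
\end{proposition}

\begin{proof}
Let $t$ be large. The circle $|z|=t$ meets $F:=\{|g|\le R_0\}$, since otherwise a component of $\C\setminus F$ would contain $0$. Start at a point of maximum modulus and follow the circle to the first point $a=a(t)$ whose distance from $F$ is at most $t/20$. Harnack's inequality for $\log(|g|/R_0)$ along this arc gives $|g(a)|\ge M(t)^c$, with an absolute constant $c\in(0,1)$. Put $D(t):=B(a,t/2)$.

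Suppose that $g$ omits a disc $B(v,\varepsilon)$ on $B(a,t/10)$. Then $\log(|g-v|/\varepsilon)$ is non-negative and harmonic there. Its value at $a$ is at most three times its value at the nearest point of $F$. Consequently,
\begin{equation}\label{cover}
 M(t)^c>|v|+\varepsilon^{-2}(R_0+|v|)^3\quad\Longrightarrow\quad g(B(a,t/10))\cap B(v,\varepsilon)\ne\emptyset .
\end{equation}
Note also that if a branch $\varphi$ on $V$ takes a value in $B(a,t/10)$, and $\log\varphi$ varies by at most $1/20$ on $V$, then $\varphi(V)\subseteq\half D(t)$.

We apply this in two cases. First let $V=D(t')$ with $t'$ large. By \eqref{el}, the logarithm of any branch on $V$ varies by at most $8\pi/\log(t'/(2R_0))\le1/20$. So \eqref{cover} shows that
\begin{equation}\label{arrow}
 D(t')\to D(t)\quad\text{if }33t'<M(t)^c .
\end{equation}
Next let $V=B(v,\delta/200)$, where $B(v,\delta)\subseteq\Omega$. At most one branch on $B(v,\delta)$ takes the value $0$, and this branch is bounded on $V$. For every other branch $\varphi$, Koebe's theorem gives $|\varphi'(w)/\varphi(w)|\le4/(\delta-|w-v|)$. So $\log\varphi$ varies by at most $1/20$ on $V$. By \eqref{cover}, $V\to D(t)$ for all large $t$. Choose countably many such discs $V_i$ whose halves cover $\Omega$.

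By \eqref{reg}, there is $\kappa>1$ with $M(\kappa r)^c\ge M(r)^3$ for large $r$. For a large fixed $k$, put
\[
 \cD_n:=\{D(4^j):j\in\N,\ \kappa r_{n+k}\le4^j\le r_{n+k}^2\}.
\]
These discs are pairwise disjoint and lie in $\Omega$. Condition (L1) follows from \eqref{arrow}, and (L2) holds for suitable $n_i$. Finally, $|\cD_n|\ge\log_4(r_{n+k}/\kappa)-1\ge r_n$ by \eqref{tower}.
\end{proof}

The shift $\Sigma_g$ fits into the same framework.

\begin{lemma}\label{model}
Let $g\in\cB$. There is a holomorphic map $G:U\to\C$ which has a ladder with $|\cD_n|\ge r_n$ and $U\subseteq\bigcup_i\half V_i$, and whose restriction to $\Lambda:=\bigcap_nG^{-n}(U)$ is conjugate to $(\Sigma_g,\sigma)$.
\end{lemma}

\begin{proof}
Let $V_i=B(3i,1)$ and $\Omega=\bigcup_iV_i$. For $1\le j\le M(i)$, choose discs $V_{ij}$ with pairwise disjoint closures in $\half V_i$. Let $U$ be the union of all $V_{ij}$, and let $G$ map $V_{ij}$ affinely onto $V_j$. The branches contract by a factor of at least two, so the itinerary map is a conjugacy from $\Lambda$ to $\Sigma_g$. With $\kappa$ and $k$ as above, take $\cD_n=\{V_i:\kappa r_{n+k}\le i\le r_{n+k}^2\}$.
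\end{proof}

\section{Complete embeddings}

An iterated function system uses only some of the preimages of its points, so it does not give a complete embedding. We pick up the remaining preimages one at a time, by means of points whose level is much higher than that of their image.

\begin{proposition}\label{embed}
Let $(Y,T)$ have a coding of size $(N_n)$, and let $g:U\to\C$ have a ladder with $|\cD_n|\ge(N_{n+1}+1)^{n+1}$. Then there is an injective Borel map $\psi:Y\to U$ with $g\circ\psi=\psi\circ T$ such that
\begin{enumerate}
\item[(a)] every $\psi(y)$ is a limit of iterated preimages of repelling fixed points of $g$;
\item[(b)] if $y$ has infinitely many preimages, then every $\zeta\in\bigcup_i\half V_i$ with $g(\zeta)=\psi(y)$ belongs to $\psi(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1. Words.} Call $y$ a {\it drop} if $\ell(Ty)\le\ell(y)-2$. Let $m\ge1$ be minimal such that $y_m$ is not a drop, and put $c(y):=(b(y_0),\dots,b(y_{m-1}))$. If $\ell(y)=n$, then $m\le n+1$ and all these points have level at most $n+1$. So we can choose $D(y)\in\cD_{\ell(y)}$, depending only on $\ell(y)$ and $c(y)$, in such a way that $D(y)$ determines $c(y)$. Distinct preimages of a point have distinct symbols $b$, and hence distinct discs $D$.

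{\it Step 2. Branches.} Enumerate the symbols, and the branches on each disc of the ladder. We assign to every $x\in Y$ a disc $W(x)$, a branch $\varphi_x$ on $W(Tx)$ and a number $e(x)\in\N$. Points will be of two kinds. For a {\it tame} point, $W(x)=D(x)$, $e(x)=1$, and $\varphi_x$ is the first branch with image in $\half D(x)$. For a {\it wild} point, $W(x)$ will be some $V_i$ with $n_i\le\ell(x)-1$. By (L1) and (L2), the branch required for a tame point $x$ exists, whichever kind $Tx$ is.

We choose the wild points and their data by induction on the level. At stage $n$, the disc $W(x)$ is known if $\ell(x)<n$, and $\varphi_x$ is known if also $\ell(Tx)<n$. A point $x$ of level $n$ is a {\it candidate} if it is a drop and has the least symbol among the preimages of $Tx$ of level $n$. A branch $\varphi$ on $W(Tx)$ is {\it available} for the candidate $x$ if the following two conditions hold.
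\begin{enumerate}
\item[(A1)] The branch $\varphi$ is not assigned to a preimage of $Tx$ of level less than $n$, and its image is not contained in a disc of $\bigcup_{m\ge n}\cD_m$.
\item[(A2)] There are $e\ge1$ and $i$, with $n_i\le n-1$, such that $x_1,\dots,x_e$ have level less than $n$ and $\varphi\circ\varphi_{x_1}\circ\dots\circ\varphi_{x_{e-1}}$ is defined on $W(x_e)$ and maps it into $\half V_i$.
\end{enumerate}
A candidate is wild if it has an available branch. In that case $\varphi_x$ is the first available branch, and we put $e(x)=e$ and $W(x)=V_i$ for the lexicographically first pair $(e,i)$ in (A2). All other points of level $n$ are tame.

By the Lusin--Novikov theorem, these choices are Borel. By Step 1 and (A1), distinct preimages of a point receive distinct branches. For every $x$, tame or wild, we have with $e=e(x)$
\begin{equation}\label{wit}
 \varphi_{x_0}\circ\dots\circ\varphi_{x_{e-1}}(W(x_e))\subseteq\half W(x),\qquad\ell(x_j)<\ell(x)\quad\text{for }0<j<e.
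\end{equation}

{\it Step 3. The map $\psi$.} Call $t\ge1$ a {\it cut} for $y$ if $j+e(y_j)\le t$ for all $j<t$. There are arbitrarily large cuts. To see this, take any $t_0\ge1$ and put $t_{k+1}=\max_{j<t_k}(j+e(y_j))$, the maximum being attained at $j_k$. If $t_k<t_{k+1}<t_{k+2}$, then $j_k<j_{k+1}<j_k+e(y_{j_k})$, and so $\ell(y_{j_{k+1}})<\ell(y_{j_k})$ by \eqref{wit}. Hence the non-decreasing sequence $(t_k)$ becomes constant, and its final value is a cut.

Let $t$ be a cut. Downward induction on $j<t$, using \eqref{wit}, shows that $\varphi_{y_j}\circ\dots\circ\varphi_{y_{t-1}}$ is defined on $W(y_t)$ and maps it into $\half W(y_j)$. For $j=0$, denote the image by $C_t(y)$. A holomorphic map from a disc into $\half D$ contracts the hyperbolic metrics of that disc and of $D$ by a factor of at least two. So, as $t$ runs through the cuts, the sets $C_t(y)$ are compactly nested and shrink to a point $\psi(y)\in W(y)$.

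The map $\psi$ is Borel. If $t\ge2$ is a cut for $y$, then $t-1$ is a cut for $Ty$. Therefore $\psi(y)=\varphi_y(\psi(Ty))$, and $g\circ\psi=\psi\circ T$.

{\it Step 4. Injectivity.} Suppose that $\psi(y)=\psi(y')$. Levels are non-negative and rise by at most one in each step. So at most $(\ell(y)+L)/3$ of the first $L$ points of the orbit of $y$ are drops, and likewise for $y'$. Hence there is $t$ such that neither $y_t$ nor $y'_t$ is a drop.

Both points are then tame. The discs $D(y_t)$ and $D(y'_t)$ contain the point $\psi(y_t)$, so they are equal and $c(y_t)=c(y'_t)$. If $m$ is the length of this word, neither $y_{t+m}$ nor $y'_{t+m}$ is a drop, and we can repeat the argument. Thus $y_t$ and $y'_t$ have the same $b$-itinerary, which means $y_t=y'_t$. Distinct preimages of a point have branches with disjoint images. Going back one step at a time, we obtain $y=y'$.

{\it Step 5. Properties (a) and (b).} Each $D\in\cD_n$ satisfies $D\to D$, and so contains a repelling fixed point. By (A2) and induction on the level, every $W(y)$ contains an iterated preimage of such a point. The same then holds for every $C_t(y)$, which proves (a).

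In (b), we have $\zeta=\varphi(\psi(y))\in\half V_i$ for some $i$ and some branch $\varphi$ on $W(y)$. Assume that $\varphi$ is not assigned to any preimage of $y$. There are only finitely many preimages of each level, so $y$ has candidate preimages of arbitrarily high level. Fix a cut $t$ for $y$ with $\varphi(C_t(y))\subseteq\half V_i$. Then $\varphi$ satisfies (A2), with $e=t+1$, for all these candidates of sufficiently high level. It also satisfies (A1) for them, since its image lies in at most one of the discs in $\bigcup_m\cD_m$. So infinitely many candidates receive distinct branches which precede $\varphi$ in the enumeration. This is impossible. Hence $\varphi=\varphi_x$ for a preimage $x$ of $y$, and $\zeta=\psi(x)$.
\end{proof}

\begin{corollary}\label{univ}
Let $g\in\cB$, and let $(Y,T)$ have a coding of size $(r_{n+k}(g))$ for some $k$. Then $(Y,T)$ embeds into $(J(g),g)$. Suppose also that every point of $Y$ has infinitely many preimages. Then $(Y,T)$ embeds completely into $(\Sigma_g,\sigma)$. If moreover $g\in\cC$, it embeds completely into $(J(g),g)$ after the removal of a countable set.
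\end{corollary}

\begin{proof}
By \eqref{tower}, the ladders of Proposition \ref{ladder} and Lemma \ref{model} satisfy the hypothesis of Proposition \ref{embed} after a shift of the index. For $G$, the image of $\psi$ lies in $\Lambda$, and (b) gives completeness. For $g$, the image lies in $J(g)$ by (a). If $g\in\cC$, remove the grand orbits of the countably many $y$ with $\psi(y)\in g(S(g)\cap J(g))$. For the remaining $y$, all preimages of $\psi(y)$ lie in $\C\setminus S(g)$, and (b) applies to them.
\end{proof}

\section{The main result}

We first decide which functions, and which Bernoulli shifts, occur inside a given function of class $\cB$.

\begin{theorem}\label{order}
Let $f$ be any transcendental entire function and let $g\in\cB$. Then $(\C,f)$ embeds into $(\C,g)$ after the removal of a countable set if and only if $f\preceq g$. If $f\preceq g$ and $g\in\cC$, the embedding can be chosen complete.
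\end{theorem}

\begin{proof}
Necessity is Theorem \ref{inv}. If $f\preceq g$, then by \eqref{tower} every sequence which is moderate for $f$ is bounded by $(r_{n+k}(g))$ for some $k$. Now apply Theorem \ref{code} and Corollary \ref{univ}.
\end{proof}

\begin{theorem}\label{bern}
Let $g\in\cB$ and let $(p_i)$ be a positive probability vector. The one-sided Bernoulli shift with weights $(p_i)$ is isomorphic to $(\C,g,\mu)$ for some invariant probability measure $\mu$ if and only if
\[
 \sum_ip_i\,\ell_g(1/p_i)<\infty .
\]
In this case $\mu$ can be chosen with support in $J(g)$.
\end{theorem}

\begin{proof}
Write $r_n=r_n(g)$ and $u_j(\omega)=\ell_g(1/p_{\omega_j})$. The $u_j$ are independent and identically distributed, and the sum is their expectation. Suppose that it is finite. Then $\ell:=\sup_j(u_j-j)$ is finite on a completely invariant set of full measure. At most $r_n$ symbols have $p_i\ge1/r_n$, so $\ell$ and $b(\omega)=\omega_0$ form a coding of size $(r_n)$. We take for $\mu$ the image of the Bernoulli measure under the embedding of Corollary \ref{univ}.

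Conversely, an isomorphism gives an embedding $\psi$ of a forward invariant set of full measure into $(\C,g)$. Let $A_n$ be the set of $\omega$ with $|\psi(\omega)|\le r_n$ and $p_{\omega_0}<1/r_{n+3}$. For large $n$, Lemma \ref{upper} shows that $\sigma$ is at most $r_{n+2}$-to-one on $A_n$. By Fubini's theorem, $A_n$ has measure at most $r_{n+2}/r_{n+3}$, which is summable. So almost surely $\sigma^n\omega\notin A_{2n}$ for large $n$. On the other hand, $|\psi(\sigma^n\omega)|=|g^n(\psi(\omega))|\le r_{2n}$ for large $n$. Hence almost surely $u_n\le2n+3$ for large $n$. By the second Borel--Cantelli lemma, $u_0$ is integrable.
\end{proof}

\begin{theorem}\label{main}
Let $f,g\in\cC$.
\begin{enumerate}
\item[(a)] The systems $(\C,f)$, $(J(f),f)$ and $(\Sigma_f,\sigma)$ are conjugate modulo countable sets.
\item[(b)] The functions $f$ and $g$ are conjugate modulo countable sets if and only if they have the same growth.
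\item[(c)] They are conjugate modulo null sets if and only if $\ell_f(t)/\ell_g(t)$ stays between two positive constants as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{code} and \eqref{tower}, each of $X_f$, $X_f\cap J(f)$ and $\Sigma_f$ has a coding of size $(r_{n+k}(f))$ for some $k$. In each of them, every point has infinitely many preimages. The claim follows from Corollary \ref{univ} and Lemma \ref{csb}.

(b) This follows from Theorem \ref{order} and Lemma \ref{csb}.

(c) Suppose that $\ell_g(t)\le K\ell_f(t)$ for some $K\in\N$ and all large $t$. Then $r_n(f)\le r_{Kn}(g)$ for large $n$. By \eqref{tower}, the coding $(b,\ell)$ of Theorem \ref{code} has size $(r_{Kn+k}(g))$ for some $k$. Consider the completely invariant set
\[
 Y:=\{z\in X_f:\ell(z_j)/j\to0\}.
\]
Its complement is null. Indeed, $\ell\circ f-\ell\le1$, so $\ell(z_j)/j$ converges almost everywhere by Birkhoff's theorem, and the limit is $0$ by Poincar\'e recurrence. On $Y$, the function $\ell'(z):=\sup_j(K\ell(z_j)-j)$ is finite. It satisfies $\ell'\ge K\ell$ and $\ell'\circ f\le\ell'+1$. So $(b,\ell')$ is a coding of $Y$ of size $(r_{n+k}(g))$. By Corollary \ref{univ}, $(\C,f)$ embeds completely into $(\C,g)$ after the removal of a null set. Exchanging $f$ and $g$ and using Lemma \ref{csb}, we obtain sufficiency.

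For necessity, suppose that $\ell_g/\ell_f$ is unbounded near $\infty$. Since $\ell_f(t)=o(t)$, we can choose $t_k$, $k\in\N$, with $\ell_f(t_k)\ge1$, $\ell_g(t_k)\ge4^k\ell_f(t_k)$ and $m_k:=t_k/(2^{k+2}\ell_f(t_k))\ge1$. For each $k$ take $\lceil m_k\rceil$ symbols of weight $1/t_k$. Their total weight over all $k$ is at most $1/2$, and we give the rest to one further symbol. Then $\sum p_i\ell_f(1/p_i)<\infty$ and $\sum p_i\ell_g(1/p_i)=\infty$. By Theorem \ref{bern}, $f$ realizes a Bernoulli shift which $g$ does not. So they are not conjugate modulo null sets.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(a)] After the removal of a countable set, every transcendental entire function of finite order embeds completely into $e^z$. Every function of finite order in $\cC$ is conjugate to $e^z$ modulo countable sets.
\item[(b)] No transcendental entire function is conjugate to its second iterate modulo countable sets. However, $e^z$ and $e^{e^z}$ are conjugate modulo null sets.
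\item[(c)] If $f,g\in\cC$ have the same growth and take every value infinitely often, then there is a Borel bijection $\psi:\C\to\C$ with $\psi\circ f=g\circ\psi$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $M(r,f)\le\exp(r^A)$ for large $r$, and let $g\in\cB$. If $x$ is large and $y\ge x^{26A}$, then \eqref{tower} gives $M(y,g)\ge M(x,f)^{26A}$. By induction, $f\preceq g$. Now use Theorems \ref{order} and \ref{main}(b).

(b) By \eqref{fast}, $r_n(f\circ f)\ge r_{2n}(f)$ if $r_0(f\circ f)$ is large enough. So $f\circ f\not\preceq f$, and Theorem \ref{inv} applies. For $f=\exp$ we can arrange $r_n(f\circ f)=r_{2n}(f)$, and Theorem \ref{main}(c) applies.

(c) By (L1), any $p$ distinct discs of $\cD_n$ give a cycle of exact period $p$. So both functions have infinitely many cycles of every period. Take a conjugacy from Theorem \ref{main}(b). Enlarge the two removed countable sets, in a corresponding way, so that they contain all periodic points and infinitely many grand orbits without a cycle. Every point has countably infinitely many preimages, so a grand orbit is determined up to conjugacy by the period of its cycle, or by the absence of a cycle. Hence the removed sets are conjugate as well.
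\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(i)] Entire functions with two finite singular values can grow arbitrarily fast \cite{M}. Hence there are uncountably many classes in both parts (b) and (c) of Theorem \ref{main}.
\item[(ii)] For $g=\exp$, the function $\ell_g$ differs from the iterated logarithm $\log^*$ by a bounded amount. For every $g\in\cB$ it is $O(\log^*)$, by \eqref{tower}. So weights $p_i$ proportional to $1/(i\log^2(i+1))$ satisfy the condition of Theorem \ref{bern} and give an ergodic measure of infinite entropy. That such measures exist throughout $\cB$ was expected in \cite{ABFP}. We do not treat the equidistribution properties studied there.
\item[(iii)] Theorems \ref{inv} and \ref{code} hold for all transcendental entire functions. The boundedness of $S(g)$ was used for the ladder and the growth estimates. The countability of $S(g)\cap J(g)$ was used only to make embeddings complete. We do not claim that growth is a complete invariant outside $\cC$.
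\end{enumerate}
\end{remarks}

\end{document}
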